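\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bX{\mathbb{X}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Aleksandrov estimates with supercritical drift]
{On Aleksandrov estimates for It\^o processes with supercritical drift}
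\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove mixed-norm Aleksandrov estimates, including the one in
$L_{d_0+1}$ with $d_0<d$, for drifts that may violate Krylov's Morrey
condition at every scale, on a small set of times. In particular, for
$p<d+1$ close to $d+1$, the estimate in $L_p$ holds for drifts in $L_m$
with $m=dp/(p-1)<d+2$. This exponent, and the exponent that limits the
exceptional set of times, are sharp.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix an integer $d\ge2$ and $\delta\in(0,1)$, and write $\bS_\delta$ for
the symmetric $d\times d$ matrices with spectrum in
$[\delta,\delta^{-1}]$. By an \emph{It\^o process} we mean
\[
x_t=x_0+\int_0^t\sigma_s\,dw_s+\int_0^t b_s\,ds,\qquad t\ge0.
\]
Here $w_t$ is a $d$-dimensional Wiener process for a filtration
$\{\cF_t\}$ satisfying the usual conditions, $x_0$ is
$\cF_0$-measurable, $\sigma_t\in\bS_\delta$ and $b_t\in\bR^d$ are
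progressively measurable, and $b_t$ is locally integrable in $t$ (a.s.).

Let $B_r(x)$ be the open ball with center $x$ and radius $r$,
$B_r=B_r(0)$, and $C_r(t,x)=[t,t+r^2)\times B_r(x)$. The exit time of
$x_t$ from $B_R$ is denoted by $\tau'_R$. For $p,q\in[1,\infty]$ we use
the mixed norms of \cite{Kr21}:
\[
\|f\|_{L_{p,q}}=
\begin{cases}
\big\|\,\|f(t,x)\|_{L_p(dx)}\big\|_{L_q(dt)}&\text{if }p\ge q,\\[2pt]
\big\|\,\|f(t,x)\|_{L_q(dt)}\big\|_{L_p(dx)}&\text{if }p\le q,
\end{cases}
\qquad L_p=L_{p,p}.
\]

The range of our exponents is determined by processes without drift.
Call $s\ge1$ \emph{admissible} if there is a constant $N$ such that
\begin{equation}\label{adm}
E\int_0^{\tau'_1}f(t,x_t)\,dt\le
N\min\big(\|f\|_{L_{s+1}},\|f\|_{L_{s,\infty}}\big)
\end{equation}
for all Borel $f\ge0$ and all solutions of $dx_t=\sigma(t,x_t)\,dw_t$,
where $\sigma$ is any $\bS_\delta$-valued function with bounded
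derivatives of all orders. Let $d_*=d_*(d,\delta)$ be the infimum of
the admissible numbers. The Wiener process shows that $d_*\ge d/2$,
and Theorem 1.1 of \cite{Kr21} with $b=0$ shows that $d_*<d$. We fix
\[
d_0\in(d_*,d),\qquad \kappa\in(1,d/d_0],
\]
so that $\kappa<2$, and three pairs of exponents in $[1,\infty]$ with
\begin{equation}\label{exps}
\frac{d_0}{p_0}+\frac1{q_0}=1,\qquad
\frac d{p_1}+\frac\kappa{q_1}=1,\quad q_1<\infty,\qquad
\frac dp+\frac\kappa q=\kappa .
\end{equation}

Krylov \cite{Kr21} estimates potentials of diffusion processes with
smooth coefficients under the Morrey condition
\begin{equation}\label{morrey}
\|h\one_{C_r(t,x)}\|_{L_{p_0,q_0}}\le\hat b\,r^{d/p_0+2/q_0-1}.
\end{equation}
There $h=|b|$, the constant $\hat b$ is small, and \eqref{morrey} is
required for \emph{all} cylinders up to some radius. We allow it to
fail, and measure how often it does. Set
\[
T_r(h)=\{t\in\bR:\text{\eqref{morrey} fails for some }x\in\bR^d\},
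\qquad
K_\rho(h)=\int_0^\rho|T_r(h)|\,\frac{dr}{r^{1+\kappa}} ,
\]
where $|\cdot|$ is Lebesgue measure. The integral makes sense because
the norm in \eqref{morrey} is lower semicontinuous in $(t,x,r)$.

\begin{assumption}\label{ass}
There are Borel functions $h,g\ge0$ on $\bR^{d+1}$ such that
\[
|b_t|\le h(t,x_t)+g(t,x_t).
\]
Moreover, $\int_0^T|b_t|^2dt<\infty$ (a.s.) for every finite $T$.
\end{assumption}

The last requirement is qualitative and does not affect the constants.
Our two main results, proved in Sections \ref{s3} and \ref{s4}, are
the following.

\begin{theorem}\label{main}
There is $\hat b=\hat b(d,\delta,d_0,\kappa)>0$ for which the following
is true. Let Assumption \ref{ass} hold, let $R,\rho\in(0,\infty)$, and
suppose that
\[
A:=\rho^{2-\kappa}+K_\rho(h)+\|g\|_{L_{p_1,q_1}}^{q_1}<\infty .
\]
Then for every Borel $f\ge0$
\begin{equation}\label{est}
E\int_0^{\tau'_R\vee\rho^2}f(t,x_t)\,dt\le
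NA^{1-1/q}\|f\|_{L_{p,q}},
\end{equation}
where $N$ depends only on $d,\delta,d_0,\kappa,q_1$, and $R/\rho$.
\end{theorem}

\begin{theorem}\label{leb}
Let $p\in(d_*+1,d+1)$ and define $m\in(d+1,d+2)$ by
\[
\frac dm+\frac1p=1 .
\]
Let $x_t$ be any It\^o process such that $|b_t|\le g(t,x_t)$ with a
Borel $g\in L_m$. Then for every $R\in(0,\infty)$ and Borel $f\ge0$
\[
E\int_0^{\tau'_R}f(t,x_t)\,dt\le
N(d,\delta,p)\big(R^{2-(d+2)/p}+\|g\|_{L_m}^d\big)\|f\|_{L_p}.
\]
\end{theorem}

Theorem \ref{leb} assumes no smallness, no Morrey condition, and no
square integrability of $b_t$. It therefore applies to every solution
of a stochastic equation with Borel $\bS_\delta$-valued $\sigma$ and
with $b\in L_m$.

\begin{remark}\label{contains}
Take $\kappa=d/d_0$ and $g=0$, and suppose that \eqref{morrey} holds
whenever $r\le\rho$. Then $d_0/p+1/q=1$, $K_\rho(h)=0$, and
$A^{1-1/q}=\rho^{2-d/p-2/q}$. With $\rho=R$ and $\rho=R_0$ we recover
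Theorems 1.1 and 1.2 of \cite{Kr21}, respectively. The exponent
$d_0(d,\delta)$ of \cite{Kr21} is allowed here. Indeed, it is obtained
from reverse H\"older inequalities, which improve under one more
application of Gehring's lemma, and hence it exceeds $d_*$.
\end{remark}

\begin{remark}
We have $K_\rho(h)<\infty$ if $|T_r(h)|\le Nr^\gamma$ with some
$\gamma>\kappa$. For instance, \eqref{morrey} may fail by any amount,
at every scale $r$, within time distance $Nr^2$ of a compact set of
upper box dimension less than $1-\kappa/2$. Also, with $q_0=p_1=\infty$,
Theorem \ref{main} admits
\[
h+g=c|x|^{-1}+M|t-1|^{-\alpha}\one_{|t-1|<1},\qquad
1/2<\alpha<1/\kappa,
\]
with small $c$ and arbitrary $M$. The second term is more singular than
parabolic scaling permits.
\end{remark}

The next example shows that the exponents in both theorems are sharp,
even for the identity diffusion matrix.

\begin{example}\label{sharp}
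Let $\ell\in(0,1)$ and $T\in(0,1/(4d)]$, and consider
\[
dx_t=dw_t+b(t,x_t)\,dt,\quad x_0=0,\qquad
b(t,x)=-\frac{4d\,x}{\ell^2+|x|^2}\one_{[0,T)}(t).
\]
It\^o's formula for $|x_t|^2$ gives
\[
P(\tau'_1\le T)+4d\,E\int_0^{T\wedge\tau'_1}\one_{|x_t|\ge\ell}\,dt
\le Td .
\]
Hence $E(T\wedge\tau'_1)\ge3T/4$, and for $f=\one_{[0,T)\times B_\ell}$
\begin{equation}\label{lower}
E\int_0^{\tau'_1}f(t,x_t)\,dt\ge T/2\ge
c(d)\,(T\ell^{-\kappa})^{1-1/q}\|f\|_{L_{p,q}} .
\end{equation}
Since $|b|\le2d/\ell$, the set $T_r(|b|)$ is empty for
$r\le c(d,\hat b)\ell$. It is always contained in $(-r^2,T)$. Therefore,
if $0<\lambda\le\kappa$, $d/\bar p+\lambda/\bar q=1$, and
$\bar q<\infty$, then
\[
\|b\|_{L_{\bar p,\bar q}}^{\bar q}=NT\ell^{-\lambda},\qquad
\int_0^1|T_r(|b|)|\,\frac{dr}{r^{1+\lambda}}\le N(1+T\ell^{-\lambda}),
\]
with $N$ independent of $T$ and $\ell$.

Taking $\lambda=\kappa$, fixing $T$, and letting $\ell\downarrow0$, we
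see that the powers of $K_\rho(h)$ and of the norm of $g$ in
\eqref{est} cannot be lowered. Next let $q>1$, $\lambda<\kappa$, and
$T=\ell^{(\lambda+\kappa)/2}$. As $\ell\downarrow0$, the norm of $b$
tends to zero and the last integral stays bounded, while the factor in
\eqref{lower} tends to infinity. Thus $\kappa$ cannot be replaced by a
smaller number in the definition of $K_\rho$ or in the condition on
$p_1,q_1$. In particular, Theorem \ref{leb} is false for smaller $m$,
however small the norm of the drift is.
\end{example}

Theorem \ref{main} yields a maximum principle. Let $\sigma(t,x)$ and
$b(t,x)$ be Borel functions with values in $\bS_\delta$ and $\bR^d$, and
put $a=\sigma^2/2$ and $Lu=a^{ij}D_{ij}u+b^iD_iu$. For an open
$\cO\subset B_R$ and $T\in(0,\infty)$ let
\[
Q=(0,T)\times\cO,\qquad
\partial'Q=([0,T]\times\partial\cO)\cup(\{T\}\times\cO).
\]

\begin{theorem}\label{pde}
Let $p,q<\infty$ and $|b|\le h+g$, and let $\hat b$, $A<\infty$, and $N$
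be as in Theorem \ref{main}. Let $u\in C(\bar Q)$ have Sobolev
derivatives $\partial_tu,Du,D^2u$ that belong to $L_{p,q}$ locally in
$Q$. Then for any Borel $c\ge0$ we have in $Q$
\[
u\le NA^{1-1/q}\|\one_{Q\cap\{u>0\}}(\partial_tu+Lu-cu)_-\|_{L_{p,q}}
+\sup_{\partial'Q}u_+ .
\]
\end{theorem}

\begin{proof}
By exhausting $Q$ with smaller cylinders, we may assume that the
hypotheses on $u$ hold in a neighborhood of $\bar Q$. Let
$Q'=Q\cap\{u>0\}$, and let $L_n$ be the operator $L$ with drift
$b\one_{|b|\le n}$. Almost everywhere in $Q'$,
\[
(\partial_tu+L_nu)_-\le(\partial_tu+Lu-cu)_-
+\one_{|b|>n}|\partial_tu+a^{ij}D_{ij}u|,
\]
and the norm of the last term over $Q$ tends to zero as $n\to\infty$.
So it suffices to prove the estimate for $L_n$ with $c=0$.

Take $(t_0,x_0)\in Q'$. The stochastic equation corresponding to $L_n$
has bounded Borel coefficients and is uniformly nondegenerate, so it
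has a weak solution starting from this point
\cite[Theorem 2.6.1]{Kr77}. Apply It\^o's formula to a mollification of
$u$ until the exit from $Q'$, and use \eqref{est}, noting that $A$ is
invariant under shifts of time. At the exit point
$u\le\sup_{\partial'Q}u_+$. The mollifications converge to $u$ uniformly
on $\bar Q$, and their derivatives converge there in $L_{p,q}$. Passing
to the limit gives the estimate.
\end{proof}

Earlier work falls into two groups. In the first, the drift is only
assumed to lie in a Lebesgue space, and the free term has the classical
integrability. The elliptic estimate is due to Aleksandrov \cite{Al},
and the parabolic one with bounded drift to Krylov \cite{Kr74}. Nazarov
and Ural'tseva \cite{NU} treated $b,f\in L_{d+1}$; see also
\cite{Kr86}. Nazarov \cite{Na} introduced mixed norms. In the form given
in \cite[Section 1.1]{Kr26}, his estimate is \eqref{est} up to time
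$\tau'_R$, with $\kappa=1$, $h=0$, and $\rho=R$. Drifts that lie in these
spaces only locally are studied in \cite{Kr26b}, still with
$d/p+1/q\le1$.

In the second group, which starts from the argument of Fabes and
Stroock \cite{FS}, the free term may lie in $L_p$ with $p<d+1$. The
drift is bounded in \cite{CKS} and belongs to $L_m$ with $m>d+2$ in
\cite{KS}. It satisfies scale-invariant Morrey conditions in
\cite{Kr21a,Kr21}; see also \cite{Ch} and, for elliptic equations,
\cite{DK,JW}. The most general condition of this type known to us is
the ``moderated drift'' condition of Krylov \cite{Kr23}, on which the
book \cite{Kr26} is based. It requires the expected integral of $|b_t|$,
up to the exit from any cylinder of small radius $r$, to be at most a
small multiple of $r$.

The hypotheses in the second group make the drift critical or
subcritical under parabolic dilations. The space $L_m$ with $m<d+2$ is
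supercritical. As far as we know, no estimate with $p<d+1$ was available
for general drifts in such a space. Theorem \ref{main} joins the two
groups by a family of estimates indexed by $\kappa$. In particular, the
$L_{d_0+1}$-estimate of \cite{Kr21} holds for
$b\in L_{d+d/d_0}$ in place of $b\in L_{d+2}$.

We do not determine $d_*$. On the sharp exponents without drift, see
the recent preprints \cite{CTW,HW} about Pucci's conjecture in the
elliptic case, and \cite{DL} for parabolic equations in one space
dimension. Also, our $\hat b$ tends to zero as $\kappa\downarrow1$, so
the case $\kappa=1$ with $h\ne0$ is not covered.

The proof has two steps. First we show that the improved estimate
holds on the set of those times near which the drift is moderated,
whatever the drift does at other times. Then we bound a weighted count
of the intervals on which the drift is not moderated by half of itself
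plus the data. This replaces the method of continuity of \cite{Kr21}.
The moderation of drift is Krylov's idea, the hitting argument is that
of \cite{FS} in the form used in \cite{Kr21}, and the interpolation is
Nazarov's. We also use the doubling argument of Ishii and Lions
\cite{IL} and a level set argument of the kind introduced by Caffarelli
and Peral \cite{CP}.

Section \ref{s2} contains the first step and Section \ref{s3} the
second. Theorem \ref{leb} is derived in Section \ref{s4}. A covering
lemma needed in Section \ref{s2} is proved in the Appendix.

The letters $N$ and $c$ denote positive constants that may change from
line to line. For $I\subset\bR$ we regard $\one_I$ also as a function of
$(t,x)$. Stopping times may be infinite. A \emph{dilation} is the passage
from $x_t$ to $r^{-1}x_{r^2t}$, which is an It\^o process with drift
$rb_{r^2t}$. We will use the inequality
\begin{equation}\label{conc}
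\sum_k\|f_k\|_{L_{p,q}}^q\le\Big\|\sum_kf_k\Big\|_{L_{p,q}}^q,
\qquad f_k\ge0,\quad q<\infty,
\end{equation}
in two cases. If $p\le q$, it follows from
$\sum f_k^q\le(\sum f_k)^q$ and the reverse Minkowski inequality in
$L_{p/q}(dx)$. If $p>q$ and the $f_k$ live on disjoint sets of times, it
is an equality.

\section{Auxiliary results}\label{s2}

Here $x_t$ is an arbitrary It\^o process, and $p,q$ are not tied to
\eqref{exps}. We fix $\theta\in(d_*,d)$ and choose an admissible
$s=s(d,\delta,\theta)<\theta$. The constants $N$ in this section depend
only on $d,\delta,\theta$.

For a Borel $f\ge0$ and a Borel $I\subset\bR$, let $U(f)$ and $\beta(I)$
be the least numbers in $[0,\infty]$ such that
\[
E\int_\tau^\infty f(t,x_t)\,dt\le U(f)P(\tau<\infty),\qquad
E\int_\tau^\infty\one_I(t)|b_t|\,dt\le\beta(I)P(\tau<\infty)
\]
for all stopping times $\tau$. Both $U$ and $\beta$ are monotone and
countably subadditive. Put
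\[
\Delta_r(t)=(t-r^2,t+r^2),\qquad Q_r(t,y)=\Delta_r(t)\times B_r(y).
\]

\begin{lemma}\label{step}
Let $\Delta=\Delta_r(t_0)$, $B=B_r(y_0)$, and $Q=\Delta\times B$. For
open sets $\Gamma\subset Q$ and $\Lambda\subset B$,
\begin{align*}
U(\one_\Gamma)&\le Nr^2(|\Gamma|/|Q|)^{1/(s+1)}+Nr\beta(\Delta),\\
U(\one_{\Delta\times\Lambda})&\le Nr^2(|\Lambda|/|B|)^{1/s}
+Nr\beta(\Delta).
\end{align*}
\end{lemma}

\begin{proof}
After a dilation $\Delta=(S,S+1)$, and we may assume that $S+1>0$. By
monotone approximation it is enough to show that, for
$f\in C_0^\infty(Q)$ with $0\le f\le1$,
\begin{equation}\label{step1}
U(f)\le N\min\big(\|f\|_{L_{s+1}},\|f\|_{L_{s,\infty}}\big)
+2\delta^{-2}\beta(\Delta).
\end{equation}
Let $\cP(X)$ be the maximum of $\tr(aX)$ over symmetric $a$ with spectrum
in $[\delta^2/2,\delta^{-2}/2]$. By the Evans--Krylov theory
\cite[Chapter 6]{Kr87}, the problem
\[
\partial_tu+\cP(D^2u)+f=0\quad\text{in }[S,S+1]\times\bR^d,
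\qquad u(S+1,\cdot)=0,
\]
has a solution for which $u,\partial_tu,Du,D^2u$ are bounded and
uniformly continuous.

\emph{The size of $u$.} We have
\begin{equation}\label{rep}
u(t,x)=\sup_\sigma E\int_t^{S+1}f(v,y_v)\,dv,\qquad
dy_v=\sigma(v,y_v)\,dw_v,\quad y_t=x,
\end{equation}
where $\sigma$ runs over the smooth functions allowed in \eqref{adm}.
The inequality ``$\ge$'' follows from It\^o's formula. For the converse,
take a Borel maximizer $a(t,x)$ for $\cP(D^2u(t,x))$, continue it
constantly in $t$ outside the strip, and mollify it. Since $D^2u$ is
uniformly continuous, the resulting $\tilde a$ makes
$\tr(\tilde aD^2u)$ uniformly as close to $\cP(D^2u)$ as we wish. Now
apply It\^o's formula with $\sigma=(2\tilde a)^{1/2}$.

By \eqref{rep}, $0\le u\le1$, and $u\to0$ as $|x|\to\infty$, uniformly in
$t$. Put $\tau_0=t$, and let $\tau_{k+1}$ be the first exit time of $y_v$
from $B_1(y_{\tau_k})$ after $\tau_k$. Orthogonality of martingale
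increments gives
\[
\sum_{k\ge1}P(\tau_k\le S+1)\le E|y_{S+1}-x|^2\le d\delta^{-2}.
\]
Using the strong Markov property and \eqref{adm} on each
$[\tau_k,\tau_{k+1}]$, we see that $\sup u$ is bounded by the first term
on the right of \eqref{step1}.

\emph{The gradient of $u$.} Let $\omega(v)=\delta^{-2}(2v-v^2)$ and
\[
\Phi(t,x,y)=u(t,x)-u(t,y)-\omega(|x-y|),\qquad|x-y|\le1 .
\]
Suppose that $\Phi$ is positive somewhere. By the above properties of
$u$, it attains its maximum at a point with $t<S+1$ and $0<|x-y|<1$. At
this point $\partial_t\Phi\le0$. Set $X=D^2u(t,x)-D^2u(t,y)$ and
$e=(x-y)/|x-y|$. Translating $x$ and $y$ together shows that $X\le0$.
The variation $(x+ve,y-ve)$ shows that
$(Xe,e)\le4\omega''=-8\delta^{-2}$. Hence $\cP(X)\le-4$. Subtracting the
equations at $(t,x)$ and $(t,y)$ and using the subadditivity of $\cP$,
we get
\[
0\le\partial_t\Phi+\cP(X)+f(t,x)-f(t,y)\le-3 .
\]
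This contradiction shows that $\Phi\le0$, so $|Du|\le2\delta^{-2}$.

\emph{Conclusion.} Given a stopping time $\tau$, apply It\^o's formula to
$u(t,x_t)$ between $\bar\tau=(\tau\vee S)\wedge(S+1)$ and $S+1$. This
gives
\[
E\int_\tau^\infty f(t,x_t)\,dt\le Eu(\bar\tau,x_{\bar\tau})
+2\delta^{-2}E\int_\tau^\infty\one_\Delta(t)|b_t|\,dt .
\]
Since $u(\bar\tau,x_{\bar\tau})=0$ on $\{\tau=\infty\}$, we obtain
\eqref{step1}.
\end{proof}

\begin{lemma}\label{stay}
Suppose that $\beta(\Delta_{2r}(t_0))\le r/8$. Let $\tau$ be a stopping
time and $\gamma=\inf\{t\ge\tau:(t,x_t)\in\bar Q_r(t_0,y)\}$. Then
\[
r^2P(\gamma<\infty)\le NE\int_\tau^\infty\one_{Q_{2r}(t_0,y)}(t,x_t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $T=\delta^2r^2/(16d)$. By the inequalities of Doob and Chebyshev,
each of the events
\[
\Big\{\gamma<\infty,\
\sup_{t\le T}\Big|\int_\gamma^{\gamma+t}\sigma_v\,dw_v\Big|\ge\frac r2
\Big\},\qquad
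\Big\{\gamma<\infty,\ \int_\gamma^{\gamma+T}|b_t|\,dt\ge\frac r2\Big\}
\]
has probability at most $P(\gamma<\infty)/4$. On the rest of
$\{\gamma<\infty\}$ the process $(t,x_t)$ stays in $Q_{2r}(t_0,y)$ for
$t\in[\gamma,\gamma+T]$.
\end{proof}

The next theorem is the main result of the section. Its hypothesis
concerns only intervals centered in $F$.

\begin{theorem}\label{key}
There is $\eps=\eps(d,\delta,\theta)\in(0,1/16]$ with the following
property. Let $F\subset\bR$ be a Borel set of diameter at most $r^2$ such
that
\begin{equation}\label{mod}
\beta(\Delta_v(t))\le\eps v\qquad\text{for all }t\in F,\ 0<v\le2r .
\end{equation}
Then for $p,q\in[1,\infty]$ with $\theta/p+1/q=1$ and Borel $f\ge0$,
\[
U(f\one_F)\le Nr^{2-d/p-2/q}
\sup_{y\in\bR^d}\|f\one_{F\times B_r(y)}\|_{L_{p,q}} .
\]
\end{theorem}

\begin{proof}
We may assume that $r=1$ and $F\neq\emptyset$. Fix a stopping time
$\tau$ with $P(\tau<\infty)>0$ and define a measure on $\bR^{d+1}$ by
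\[
G(\Gamma)=\frac1{P(\tau<\infty)}E\int_\tau^\infty\one_\Gamma(t,x_t)\,dt .
\]
Clearly $G(I\times\bR^d)\le|I|$. Put $F_0=F$ and
$F_v=\bigcup_{t\in F}\Delta_v(t)$, so that $|F_1|\le3$.

\emph{Step 1: local inequalities.} Let $t\in F$, $y\in\bR^d$, and
$v\le1$. Apply Lemma \ref{step} from the first time after $\tau$ at which
the process hits $\bar Q_v(t,y)$, and estimate the probability of
hitting by Lemma \ref{stay}. For open $\Gamma\subset Q_v(t,y)$ and
$\Lambda\subset B_v(y)$ we get
\begin{align}
G(\Gamma)&\le N\big[(|\Gamma|/|Q_v(t,y)|)^{1/(s+1)}+\eps\big]
G(Q_{2v}(t,y)),\label{locp}\\
G(\Delta_v(t)\times\Lambda)&\le N\big[(|\Lambda|/|B_v|)^{1/s}+\eps\big]
G(Q_{2v}(t,y)),\label{loce}
\end{align}
with $N$ independent of $\eps\le1/16$.

\emph{Step 2: three pairs of exponents.} We claim that, for small $\eps$,
\begin{equation}\label{glob}
\int f\one_F\,dG\le N\|f\|_{L_{p,q}}
\end{equation}
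when $(p,q)$ is $(\theta+1,\theta+1)$, $(\theta,\infty)$, or
$(\infty,1)$.

For the first pair use Lemma \ref{cover} with $\bX=\bR^{d+1}$,
$Z=F\times\bR^d$, and exponents $s+1<\theta+1$. Let all $\nu_v$ equal the
restriction of $G$ to $F_1\times\bR^d$. The hypothesis of the lemma
follows from \eqref{locp}. In particular, $G$ is absolutely continuous
on $F\times\bR^d$, so Lebesgue null sets may be ignored in \eqref{glob}.
The claim for the third pair is now immediate from
$G(I\times\bR^d)\le|I|$.

For the second pair use Lemma \ref{cover} with $\bX=Z=\bR^d$, exponents
$s<\theta$, and $\nu_v(\Lambda)=G(F_v\times\Lambda)$. To check its
hypothesis, take $v\le1/3$ and a maximal $v^2$-separated subset $\{t_j\}$
of $F$. The intervals $\Delta_{3v/2}(t_j)$ cover $F_v$. The intervals
$\Delta_{3v}(t_j)$ lie in $F_{3v}$, and no point belongs to more than
$19$ of them. Summing \eqref{loce}, with $t_j$ and $3v/2$ in place of $t$
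and $v$, we obtain for open $\Lambda\subset B_v(y)$
\[
\nu_v(\Lambda)\le N\big[(|\Lambda|/|B_v|)^{1/s}+\eps\big]
\nu_{3v}(B_{3v}(y)).
\]
It remains to apply the conclusion of the lemma to the function
$x\mapsto\|f(\cdot,x)\|_{L_\infty}$.

\emph{Step 3: interpolation.} For the remaining pairs $p,q$ are finite
and $p(q-1)=\theta q$. Let $\|f\|_{L_{p,q}}=1$ and set
\[
\begin{aligned}
H&=\|f(t,\cdot)\|_{L_p(\bR^d)}^q,& k&=p/(\theta+1)&&\text{if }p>q,\\
H&=\|f(\cdot,x)\|_{L_q(\bR)}^{p/\theta},& k&=q/(\theta+1)&&\text{if }p<q.
\end{aligned}
\]
In both cases $k>1$, and therefore $f\le H+f^kH^{1-k}$ almost everywhere,
the last term being taken as zero where $H=0$. The function $H$ has norm
one in $L_{\infty,1}$ in the first case and in $L_{\theta,\infty}$ in the
second. The identity $p(q-1)=\theta q$ gives
$\|f^kH^{1-k}\|_{L_{\theta+1}}=1$. So \eqref{glob} follows from Step 2.
Since $\tau$ is arbitrary, $U(f\one_F)\le N\|f\|_{L_{p,q}}$.

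\emph{Step 4: localization.} Fix $t_0\in F$ and a stopping time $\tau$.
For $y\in d^{-1/2}\bZ^d$ let $\gamma_y$ be the first time after $\tau$ at
which $(t,x_t)\in\bar Q_1(t_0,y)$. The balls $B_1(y)$ cover $\bR^d$, and
$F\times B_1(y)\subset\bar Q_1(t_0,y)$. Hence
\[
E\int_\tau^\infty(f\one_F)(t,x_t)\,dt\le
N\sum_y\|f\one_{F\times B_1(y)}\|_{L_{p,q}}P(\gamma_y<\infty).
\]
The balls $B_2(y)$ have bounded overlap, so Lemma \ref{stay} gives
$\sum_yP(\gamma_y<\infty)\le NP(\tau<\infty)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

A dilation by $r$ multiplies each of the three terms of $A$ by
$r^{\kappa-2}$, and
\begin{equation}\label{power}
2-d/p-2/q=(2-\kappa)(1-1/q).
\end{equation}
So \eqref{est} is invariant under dilations, and we take $\rho=4$.

We first fix two constants. Let $\xi$ be the first coordinate of
$\int_k^{k+1}\sigma_t\,dw_t$. Conditionally on $\cF_k$ we have $E\xi=0$,
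$\delta^2\le E\xi^2\le\delta^{-2}$, and $E\xi^4\le3\delta^{-4}$. By
H\"older's inequality, $E\xi_+=E|\xi|/2\ge\delta^5/4$. The
Cauchy--Schwarz inequality then gives $c_0=c_0(\delta)>0$ such that
\begin{equation}\label{c0}
P(\xi\ge2c_0\mid\cF_k)\ge2c_0 .
\end{equation}
Let $\eps$ be the minimum of $c_0^2$ and of the constants $\eps$ of
Theorem \ref{key} for $\theta=d_0$ and $\theta=d/\kappa$.

For $n\ge0$ let $\cD_n$ consist of the intervals $[j4^{-n},(j+1)4^{-n})$,
$j\in\bZ$, and let $\cD=\bigcup_n\cD_n$. For $I\in\cD_n$ put
$r_I=2^{-n}$. The \emph{children} of $I$ are the four elements of
$\cD_{n+1}$ that it contains. Let $\hat I$ be the union of $I$ and its
four nearest neighbors in $\cD_n$ on each side. Define
\[
\cM=\{I\in\cD:\beta(\hat I)>\eps r_I\},\qquad
\Sigma(\cB)=\sum_{I\in\cB}r_I^{2-\kappa}\quad\text{for }\cB\subset\cD .
\]
Thus $\cM$ consists of the intervals near which the drift is not
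moderated.

Take a family $\cB\supset\cM$ with $\Sigma(\cB)<\infty$. We make the
usual stopping-time decomposition. For $I\in\cD$ let
\[
\cB(I)=\{J\in\cB:J\subset I\},\qquad
F(I)=I\setminus\bigcup_{J\in\cB(I)}J,
\]
so that $F(I)=\emptyset$ if $I\in\cB$. Let $\cS(I)$ consist of $I$ and of
the children of all elements of $\cB(I)$.

\begin{lemma}\label{dec}
Let $x_t$ be any It\^o process. The sets $F(J)$, $J\in\cS(I)$, are
disjoint. If $\theta\in\{d_0,d/\kappa\}$ and $\theta/\bar p+1/\bar q=1$,
then for Borel $f\ge0$
\[
U(f\one_I)\le N(d,\delta,\theta)\sum_{J\in\cS(I)}
r_J^{2-d/\bar p-2/\bar q}
\sup_y\|f\one_{F(J)\times B_{r_J}(y)}\|_{L_{\bar p,\bar q}} .
\]
\end{lemma}

\begin{proof}
If $J_1\subsetneq J_2$ are in $\cS(I)$, then the parent of $J_1$ is in
$\cB(J_2)$. Hence $J_1\cap F(J_2)=\emptyset$, which proves disjointness.

Since $\sum_{J\in\cB}|J|\le\Sigma(\cB)<\infty$, almost every $t\in I$
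lies in only finitely many elements of $\cB(I)$. If it lies in none,
then $t\in F(I)$. Otherwise $t\in F(J)$ for a child $J$ of the smallest
one. So the sets $F(J)$ cover $I$ up to a null set.

It remains to check \eqref{mod} for $F(J)$ with $r=r_J$. Given
$t\in F(J)$ and $v\le2r_J$, choose $J'\in\cD$ containing $t$ with
$r_{J'}<v\le2r_{J'}$. Then $J'\subset J$, so $J'\notin\cM$. Since
$\Delta_v(t)\subset\hat J'$, we get $\beta(\Delta_v(t))\le\eps v$.
Theorem \ref{key} and the subadditivity of $U$ give the estimate.
\end{proof}

\begin{theorem}\label{gen}
Let $x_t$ be any It\^o process with $\Sigma(\cM)<\infty$. Then for
$R\in(0,\infty)$ and Borel $f\ge0$
\[
E\int_0^{\tau'_R\vee16}f(t,x_t)\,dt\le
N(d,\delta,\kappa,R)\big(1+\Sigma(\cM)\big)^{1-1/q}\|f\|_{L_{p,q}} .
\]
\end{theorem}

\begin{proof}
Let $I_k=[k,k+1)$ and $\pi_k=P(\tau'_R\vee16>k)$ for $k\ge0$. Use Lemma
\ref{dec} with $\cB=\cM$ and $\theta=d/\kappa$. By \eqref{power},
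H\"older's inequality, and \eqref{conc} (not needed if $q=\infty$),
\[
U(f\one_{I_k})\le N\big(1+\Sigma(\cM(I_k))\big)^{1-1/q}
\|f\one_{I_k}\|_{L_{p,q}} .
\]
Consider the stopping time equal to $k$ on $\{\tau'_R\vee16>k\}$ and to
infinity elsewhere. It shows that the expectation in the theorem is at
most $\sum_k\pi_kU(f\one_{I_k})$. Since $\pi_k\le1$, H\"older's
inequality and \eqref{conc} bound this sum by
\[
N\Big(\sum_k\pi_k+\Sigma(\cM)\Big)^{1-1/q}\|f\|_{L_{p,q}} .
\]

We now estimate $\sum\pi_k$. If $I_k\notin\cM$, then
\[
P\Big(\int_{I_k}|b_t|\,dt\ge c_0\Bigm|\cF_k\Big)\le\eps/c_0\le c_0,
\]
and \eqref{c0} gives $P(x^1_{k+1}-x^1_k\ge c_0\mid\cF_k)\ge c_0$. Split
$[0,\infty)$ into consecutive blocks of $n_0=\lceil2R/c_0\rceil$ unit
intervals. At most $\Sigma(\cM)$ blocks contain an $I_k\in\cM$. During
any other block, $x^1_t$ increases by at least $2R$ with conditional
probability at least $c_0^{n_0}$. So the probability that $\tau'_R$
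exceeds the initial time of the $i$th such block is at most
$(1-c_0^{n_0})^{i-1}$. Consequently
$\sum_k\pi_k\le16+n_0\big(\Sigma(\cM)+c_0^{-n_0}\big)$.
\end{proof}

It remains to estimate $\Sigma(\cM)$. Put $p_2=p_1/\kappa$ and
$q_2=q_1/\kappa$, so that $(d/\kappa)/p_2+1/q_2=1$. For $\eta>0$ define
\begin{align*}
\cH&=\Big\{I\in\cD:\sup_y\|h\one_{I\times B_{r_I}(y)}\|_{L_{p_0,q_0}}
>\eta r_I^{d/p_0+2/q_0-1}\Big\},\\
\cG&=\Big\{I\in\cD:\sup_y\|g\one_{I\times B_{r_I}(y)}\|_{L_{p_2,q_2}}
>\eta r_I^{d/p_2+2/q_2-1}\Big\}.
\end{align*}

\begin{lemma}\label{absorb}
There is $\eta=\eta(d,\delta,d_0,\kappa)>0$ with the following property.
If Assumption \ref{ass} holds and $|b_t|\le M\one_{t\le M}$ for some
constant $M$, then
\[
\Sigma(\cM)\le\Sigma(\cH)+\Sigma(\cG).
\]
\end{lemma}

\begin{proof}
We have $\beta(\hat I)\le9Mr_I^2$, and $\beta(\hat I)=0$ unless $\hat I$
meets $[0,M]$. So $\cM$ is finite, and we may assume that
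$\Sigma(\cB)<\infty$ for $\cB=\cM\cup\cH\cup\cG$.

Apply Lemma \ref{dec} to $h$ with exponents $p_0,q_0$ and to $g$ with
exponents $p_2,q_2$. A term with $J\in\cB$ vanishes, and a term with
$J\notin\cB$ is at most $\eta r_J$. Hence for every $I\in\cD$
\[
\beta(I)\le U(h\one_I)+U(g\one_I)\le
N\eta\Big(r_I+\sum_{J\in\cB(I)}r_J\Big).
\]
Let $\hat\cB(I)=\{J\in\cB:J\subset\hat I,\ r_J\le r_I\}$. Summing over
the nine intervals that make up $\hat I$, we obtain
\[
\beta(\hat I)\le N_1\eta\Big(r_I+\sum_{J\in\hat\cB(I)}r_J\Big),
\qquad N_1=N_1(d,\delta,d_0,\kappa).
\]
If $N_1\eta\le\eps/2$, it follows that for $I\in\cM$
\[
r_I\le\frac{2N_1\eta}\eps\sum_{J\in\hat\cB(I)}r_J .
\]
Multiply by $r_I^{1-\kappa}$ and sum over $I\in\cM$. An interval
$J\in\cD_j$ lies in $\hat I$ for nine intervals $I$ in each $\cD_n$ with
$n\le j$. Since $\kappa>1$, we have
$\sum_{n\le j}2^{n(\kappa-1)}\le r_J^{1-\kappa}/(1-2^{1-\kappa})$.
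Therefore
\[
\Sigma(\cM)\le\frac{18N_1\eta}{\eps(1-2^{1-\kappa})}
\big(\Sigma(\cM)+\Sigma(\cH)+\Sigma(\cG)\big).
\]
Choose $\eta$ so that the fraction equals $1/2$. Then
$N_1\eta\le\eps/2$ holds as well, and the assertion follows.
\end{proof}

We fix this $\eta$ and define the constant in Theorem \ref{main} by
$\hat b=\eta/4$.

\begin{lemma}\label{count}
With $N=N(d,\delta,d_0,\kappa,q_1)$ we have
\[
\Sigma(\cH)\le NK_4(h),\qquad
\Sigma(\cG)\le N\|g\|_{L_{p_1,q_1}}^{q_1}.
\]
\end{lemma}

\begin{proof}
Let $r=2^{-n}$, $I\in\cH\cap\cD_n$, and $v\in(2r,4r)$. For $t$ in the
shifted interval $I-r^2$ we have $I\subset[t,t+v^2)$. The exponent
$\alpha=d/p_0+2/q_0-1$ lies in $(0,1]$, so
$\eta r^\alpha\ge\hat bv^\alpha$. Thus $I-r^2\subset T_v(h)$, and the
number of elements of $\cH\cap\cD_n$ is at most $r^{-2}|T_v(h)|$. Hence
\[
\Sigma(\cH\cap\cD_n)\le N\int_{2r}^{4r}|T_v(h)|\,\frac{dv}{v^{1+\kappa}},
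\]
and summation over $n$ gives the first inequality.

For the second we use the elementary bound
\begin{equation}\label{geom}
\sum_{n\ge0}2^{n(\kappa-1)}\one_{z>c2^n}\le N(c,\kappa)z^{\kappa-1},
\qquad z\ge0 .
\end{equation}

\emph{Case $p_1\ge q_1$.} Let
$\phi(t)=\|g(t,\cdot)\|_{L_{p_1}(\bR^d)}^{q_2}$ and $I\in\cG\cap\cD_n$.
H\"older's inequality in $x$ and the identity $d/p_1-1=-1/q_2$ give
$\int_I\phi\,dt\ge2cr$ with some $c>0$. As $|I|=r^2$, this implies
$\int_I\phi\one_{\phi>c/r}\,dt\ge cr$. Multiplying by $r^{1-\kappa}$,
summing over $I$ and $n$, and using \eqref{geom}, we get
\[
\Sigma(\cG)\le N\int_\bR\phi^\kappa\,dt=N\|g\|_{L_{p_1,q_1}}^{q_1}.
\]

\emph{Case $p_1<q_1$.} Let $I\in\cG\cap\cD_n$. For small $c=c(d,\eta)$,
the part of $g$ where $g\le c/r$ contributes at most half of the
threshold in the definition of $\cG$. Hence
\[
\|g\one_{g>c/r}\one_I\|_{L_{p_2,q_2}}\ge
\tfrac12\eta r^{d/p_2+2/q_2-1}
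=\tfrac12\eta r^{\kappa-1+(2-\kappa)/q_2}.
\]
With $g_n=2^{n(\kappa-1)}g\one_{g>c2^n}$ this reads
$r^{2-\kappa}\le N\|g_n\one_I\|_{L_{p_2,q_2}}^{q_2}$. By \eqref{conc} and
\eqref{geom},
\[
\Sigma(\cG)\le N\Big\|\sum_ng_n\Big\|_{L_{p_2,q_2}}^{q_2}
\le N\|g^\kappa\|_{L_{p_2,q_2}}^{q_2}=N\|g\|_{L_{p_1,q_1}}^{q_1}.
\qedhere
\]
\end{proof}

Theorem \ref{gen} and Lemmas \ref{absorb} and \ref{count} prove
\eqref{est} when $|b_t|\le M\one_{t\le M}$, with $N$ independent of $M$.
In the general case set
\[
\gamma_n=n\wedge\inf\Big\{t:\int_0^t|b_v|^2dv\ge n\Big\},
\]
and let $x^n_t$ be the It\^o process with the same $x_0,\sigma_t$ and
with drift $b_t\one_{t<\gamma_n}$. It coincides with $x_t$ up to time
$\gamma_n$. For fixed $n$ put
\[
\lambda^k_t=\sigma_t^{-1}b_t\one_{t<\gamma_n,\,|b_t|>k},\qquad
Z_k=\exp\Big(-\int_0^\infty\lambda^k_t\,dw_t
-\frac12\int_0^\infty|\lambda^k_t|^2dt\Big).
\]
The last integral is at most $n\delta^{-2}$ and tends to zero as
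$k\to\infty$. So $EZ_k=1$, and $Z_k\to1$ in probability. By Girsanov's
theorem, under $Z_k\,dP$ the process $x^n_t$ is an It\^o process with
drift $b_t\one_{t<\gamma_n,\,|b_t|\le k}$. This drift is bounded,
vanishes for $t\ge n$, and is dominated by $(h+g)(t,x^n_t)$. Therefore
\[
EZ_k\int_0^{\gamma_n\wedge(\tau'_R\vee16)}f(t,x_t)\,dt\le
NA^{1-1/q}\|f\|_{L_{p,q}} .
\]
Let $k\to\infty$, using Fatou's lemma, and then let $n\to\infty$. Since
$\gamma_n\uparrow\infty$ by Assumption \ref{ass}, we obtain
\eqref{est}. \qed

\section{Proof of Theorem \ref{leb}}\label{s4}

By a dilation we may take $R=1$. Set $d_0=p-1$, $\kappa=d/d_0$, and
$q=p$. Then $m=d+\kappa$ and $m(1-1/p)=d$. Theorem \ref{gen} holds for
every It\^o process, so it suffices to prove that
\begin{equation}\label{goal}
\Sigma(\cM)\le N\|g\|_{L_m}^m .
\end{equation}

We use the classical estimate in the following form
\cite[Theorem 3.1]{Kr23}, which goes back to \cite{Kr86}. For any It\^o
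process, bounded stopping times $\tau\le\gamma$, and Borel $f\ge0$,
\begin{equation}\label{abp}
E\Big(\int_\tau^\gamma f(t,x_t)\,dt\Bigm|\cF_\tau\Big)\le
N(d,\delta)\big(E(\gamma-\tau\mid\cF_\tau)+B^2\big)^{d/(2d+2)}
\|f\|_{L_{d+1}},
\end{equation}
where $B=E\big(\int_\tau^\gamma|b_t|\,dt\mid\cF_\tau\big)$.

Let $I\in\cM$, $r=r_I$, and $\hat I=[S,S')$; necessarily $S'>0$. Put
$c=\eps/40$ and
\[
a_I=\int_{\hat I}\int_{\bR^d}g^{d+1}\one_{g>c/r}\,dx\,dt .
\]
Given a stopping time $\tau$ and $k>0$, apply \eqref{abp} between
\[
\bar\tau=(\tau\vee S)\wedge S'\quad\text{and}\quad
\gamma=S'\wedge\inf\Big\{t\ge\bar\tau:\int_{\bar\tau}^t|b_v|\,dv\ge k\Big\}.
\]
The corresponding $B$ is at most $k$. Since $g\le c/r+g\one_{g>c/r}$ and
$|\hat I|=9r^2$, Young's inequality gives
\[
B\le9cr+N(r+B)^{d/(d+1)}a_I^{1/(d+1)}\le10cr+cB+Na_I .
\]
Thus $B\le\eps r/2+Na_I$. Integrate this over the event
$\{\tau<S'\}=\{\bar\tau<S'\}\in\cF_{\bar\tau}$ and let $k\to\infty$. We
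find that $\beta(\hat I)\le\eps r/2+Na_I$. As $I\in\cM$, it follows that
$r_I\le Na_I$.

Each time belongs to nine intervals $\hat I$ with $I\in\cD_n$. So, by
\eqref{geom},
\[
\Sigma(\cM)\le N\sum_{n\ge0}2^{n(\kappa-1)}
\int_{\bR^{d+1}}g^{d+1}\one_{g>c2^n}\,dx\,dt
\le N\int_{\bR^{d+1}}g^{d+\kappa}\,dx\,dt ,
\]
which is \eqref{goal}. \qed

\section{Appendix: a covering lemma}

The lemma below plays the part that Gehring's lemma plays in
\cite{Kr21}. It gives every exponent short of a prescribed one, which is
why our results hold for all $d_0>d_*$. The proof follows the scheme of
\cite{CP}. We need a version in which the centers of the balls are
restricted to a set and the measure depends on the radius.

Let $\bX$ be either $\bR^d$ with the Euclidean metric or $\bR^{d+1}$ with
the metric $\max(|t-t'|^{1/2},|x-x'|)$. Denote its open balls by
$V_r(z)$. Their measure is $|V_r|=|V_1|r^D$, where $D=d$ or $D=d+2$. For
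$V=V_r(z)$ we write $kV=V_{kr}(z)$.

\begin{lemma}\label{cover}
Let $1\le s<\theta<\infty$ and $N_0\ge1$. There are $\eps>0$ and $N$,
depending only on $d,s,\theta,N_0$, with the following property. Let
$Z\subset\bX$ be a Borel set, and let $\nu_r$, $r\in[0,1]$, be Borel
measures on $\bX$, nondecreasing in $r$, with $\nu_1(\bX)\le N_0$.
Suppose that
\begin{equation}\label{hyp}
\nu_r(\Gamma)\le N_0\big[(|\Gamma|/|V_r|)^{1/s}+\eps\big]
\nu_{3r}(V_{3r}(z))
\end{equation}
for all $z\in Z$, $r\in(0,1/3]$, and open $\Gamma\subset V_r(z)$. Then
for Borel $f\ge0$
\[
\int_Zf\,d\nu_0\le N\|f\|_{L_\theta(\bX)} .
\]
\end{lemma}

\begin{proof}
Increasing $s$ weakens \eqref{hyp}, so we assume that $s>1$. Primes
denote conjugate exponents. Fix $\mu\in(\theta',s')$. We use Vitali's
lemma in this form: a family of balls of bounded radii has a countable
disjoint subfamily such that each ball of the family meets a selected
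ball of at least half its radius. In particular, the fivefold
enlargements of the selected balls cover the family.

Call $V_r(z)$ \emph{$\lambda$-heavy} if $z\in Z$, $r\le1$, and
$\nu_r(V_r(z))>\lambda|V_r|$. Let $O(\lambda)$ be the union of the
$\lambda$-heavy balls. For Borel $\Gamma\subset Z\setminus O(\lambda)$,
\begin{equation}\label{dens}
\nu_0(\Gamma)\le5^D\lambda|\Gamma| .
\end{equation}
To see this, apply Vitali's lemma to the balls of radius at most $1/5$
that are centered in $\Gamma$ and lie in a given open neighborhood of
$\Gamma$. Their fivefold enlargements are not $\lambda$-heavy.

Now let $\lambda\ge\lambda_0:=N_0/|V_{1/30}|$, so that $\lambda$-heavy
balls have radii less than $1/30$. For each center of a $\lambda$-heavy
ball, choose a $\lambda$-heavy ball with this center whose radius exceeds
half the supremum of all such radii. Vitali's lemma selects from the
chosen balls a disjoint family $W_i=V_{r_i}(z_i)$. Every $\lambda$-heavy
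ball lies in some $7W_i$. The balls $7W_i$ and $21W_i$ have radii less
than one and are not $\lambda$-heavy. Consequently,
\begin{equation}\label{weak}
\nu_0(O(\lambda))\le7^D\lambda|O(\lambda)|,\qquad
|O(\lambda)|\le7^DN_0/\lambda .
\end{equation}

Take $M>1$, and let $\Gamma_i$ be the union of the $M\lambda$-heavy balls
contained in $7W_i$. Their radii are at most $7r_i$, and
$O(M\lambda)=\bigcup_i\Gamma_i$. Put $y_i=|\Gamma_i|/|7W_i|$. Vitali's
lemma and \eqref{hyp} give
\[
M\lambda|\Gamma_i|\le5^D\nu_{7r_i}(\Gamma_i)\le
5^DN_0(y_i^{1/s}+\eps)\lambda|21W_i| .
\]
Thus $My_i\le N_1(y_i^{1/s}+\eps)$ with $N_1=15^DN_0$, and so
\[
y_i\le\max\big\{(2N_1/M)^{s'},\,2N_1\eps/M\big\}.
\]
Since $\mu<s'$, we can choose first $M$ large and then $\eps$ small so
that this maximum is at most $7^{-D}M^{-\mu}$. Then
\[
|O(M\lambda)|\le M^{-\mu}\sum_i|W_i|\le M^{-\mu}|O(\lambda)| .
\]

Set $O_k=O(M^k\lambda_0)$. By iteration and \eqref{weak},
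$|O_k|\le NM^{-k\mu}$ and $\nu_0(O_k)\le NM^{k(1-\mu)}\to0$. On
$Z\setminus O_0$ we use H\"older's inequality with respect to $\nu_0$ and
then \eqref{dens}. On $Z\cap O_k\setminus O_{k+1}$ we use \eqref{dens}
and then H\"older's inequality with respect to Lebesgue measure. This
gives
\[
\int_Zf\,d\nu_0\le\Big(N_0^{1/\theta'}(5^D\lambda_0)^{1/\theta}
+5^D\lambda_0\sum_{k\ge0}M^{k+1}|O_k|^{1/\theta'}\Big)
\|f\|_{L_\theta(\bX)} .
\]
The series converges because $\mu>\theta'$.
\end{proof}

\end{document}
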